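\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ov}{\overline}
\newcommand{\curl}{\operatorname{curl}}
\allowdisplaybreaks

\begin{document}

\title[Interacting Stochastic Navier-Stokes Systems]{Interacting Stochastic Navier-Stokes Systems with Degenerate Noise: Uniform-in-Time Propagation of Chaos and Phase Transition}
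\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behaviour of $N$ stochastic 2D Navier-Stokes equations in mean field interaction. The viscosity and the noise intensity are arbitrary, and the noise may act on only four Fourier modes. We first prove that, for weak interaction, the particle system is exponentially mixing at a rate independent of $N$. We then deduce propagation of chaos uniformly in time with rate $N^{-1/2}$, and exponential ergodicity of the McKean-Vlasov equation. Finally, we show that a restriction on the interaction is necessary. For the Stokes drag force and a suitable spatially homogeneous noise, the McKean-Vlasov equation has a continuum of invariant measures with a nonzero mean flow, although every finite system has a unique invariant measure, whose mean is zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

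Large systems of particles in mean field interaction are usually studied through their limit as the number $N$ of particles tends to infinity. In this limit the particles become independent and each of them follows a McKean-Vlasov equation. This is the \emph{propagation of chaos} (cf.~\cite{Sz}). The classical error bounds grow exponentially in time and give no information on equilibrium states. A central question is therefore whether the approximation holds uniformly in time.

In finite dimensions, positive answers have been obtained under convexity \cite{Mal}, by reflection couplings \cite{DEGZ,Eb,Sch}, by entropy methods \cite{GLM,LL} and through the master equation \cite{DT}. On the other hand, Dawson \cite{Da} showed that a strong interaction can produce a phase transition. The limit equation then has several invariant measures, while each finite system has only one.

Much less is known when each particle solves a nonlinear stochastic partial differential equation (SPDE). Shen et al.~\cite{SSZZ} treated the $O(N)$ linear sigma model, including its invariant measures for large mass. Hong, Li and Liu \cite{HLL} developed a general theory of McKean-Vlasov SPDEs and studied the mean field limit of interacting stochastic 2D Navier-Stokes systems, with the Stokes drag force as the main example. Their convergence result is qualitative and concerns bounded time intervals, and they raised the problem of finding a rate. Further mean field limits were proved in \cite{HLL2}, and averaging and pullback attractors for the limit equation were studied in \cite{CL}. Recently, Hong, Liu and Yang \cite{HLY} obtained rates close to $N^{-1/2}$ on bounded time intervals. They assume that the local monotonicity constant in the state variable depends only on the laws, which excludes the Navier-Stokes nonlinearity.

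In this work we consider, on the two-dimensional torus, the system
\begin{equation}\label{ips}
dX^i_t=\Big[-\nu AX^i_t-B(X^i_t,X^i_t)+\frac{\kappa}{N}\sum_{j=1}^N\tilde K(X^i_t,X^j_t)\Big]dt+Q\,dW^i_t,\quad 1\le i\le N,
\end{equation}
and its mean field limit
\begin{equation}\label{mv}
dY_t=\Big[-\nu AY_t-B(Y_t,Y_t)+\kappa\int\tilde K(Y_t,y)\mu_t(dy)\Big]dt+Q\,dW_t,\quad \mu_t=\mathscr L_{Y_t}.
\end{equation}
Here $A$ is the Stokes operator, $B$ is the convection term, $\kappa\ge0$ is the strength of the interaction, and the independent noises $QW^i$ act on finitely many Fourier modes.

\subsection*{Mixing and propagation of chaos}
Our first aim is a long-time theory for \eqref{ips} at arbitrary Reynolds number. In this regime there is no convexity or gradient structure, and most directions carry no noise. Solutions driven by the same noise are also expected to separate exponentially (see \cite{BP} for Galerkin truncations). For a single fluid, ergodicity and a spectral gap are due to Hairer and Mattingly \cite{HM06,HM08}. We show in Theorem \ref{th1} that, for small $\kappa$, exponential mixing holds for \eqref{ips} with constants independent of $N$. Uniform-in-time propagation of chaos follows in Theorem \ref{th2}.

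Let us outline the proof. The first difficulty is that the growth rate of perturbations is unbounded over the particles. A perturbation can pass from one particle to another and be amplified by each in turn. We prove that a chain of $n$ such passages costs only $C^n$ times one exponential factor, which is summable against $1/n!$ (Lemma \ref{lem2}).

The second difficulty is that the gap of \cite{HM08} holds in a $C^1$ norm, in which Duhamel's formula loses a derivative. We integrate by parts in the noise of one particle, using controls built for an isolated fluid. The resulting term contains no derivative of the test function. By resampling that noise, as in Dobrushin-type arguments, we compare it with the same term for the isolated fluid, which is small by \cite{HM08}.

Several ingredients come from earlier work. The separate treatment of large and bounded states follows \cite{HM08}, and our weights are similar to those of \cite{DEGZ}. The construction of controls from a dense range property is close in spirit to \cite{KNS}, and this property goes back to Mattingly and Pardoux \cite{MP}.

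\subsection*{Phase transition}
Our second aim is to decide whether the restriction on $\kappa$ is real. We take the Stokes drag force $\tilde K(u,v)=v-u$, a spatially homogeneous noise and no deterministic force. Theorem \ref{th3} shows that translation symmetry can be broken spontaneously: equation \eqref{mv} has invariant measures whose mean is a nonzero shear flow.

The mechanism is the negative eddy viscosity of two-dimensional flows \cite{Kr,MS}. The emergence of jets from homogeneous forcing is well known in closures that discard the interactions among fluctuations \cite{FI,SY}. Here the full nonlinearity is kept. The proof combines a linear combination of energy and enstrophy, as in \cite{Mar}, with the Leray-Schauder degree.

\medskip
The main contributions are the following.
\begin{enumerate}[(i)]
\item We prove exponential mixing for \eqref{ips} with constants independent of $N$, under the Hairer-Mattingly condition on the noise.
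\item We prove propagation of chaos uniformly in time, at a rate that is optimal for empirical averages. To our knowledge this is the first such result for interacting Navier-Stokes systems.
\item We prove a symmetry-breaking phase transition for the same model. In the ordered phase the limits $N\to\infty$ and $t\to\infty$ do not commute.
\end{enumerate}
Unlike \cite{HLL}, we work with periodic boundary conditions, additive noise and globally Lipschitz kernels. The threshold for $\kappa$ in (i) and (ii) is not explicit, and we do not locate the critical coupling.

Sect.~\ref{sec2} contains the framework, Theorems \ref{th1} and \ref{th2}, and examples. These theorems are proved in Sect.~\ref{sec3}. Sect.~\ref{sec4} is devoted to the phase transition, and two auxiliary lemmas are proved in the Appendix. The letter $C$ denotes constants that may change from line to line. Except in the Appendix, they never depend on $N$.

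\section{Mixing and propagation of chaos}\label{sec2}

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ carry the normalized Lebesgue measure. Let $\HH$ be the space of square integrable, divergence-free vector fields with zero average, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. Let $\VV=\HH\cap W^{1,2}$, with norm $\|u\|=|\nabla u|=|\curl u|$ and inner product $((\cdot,\cdot))$. We set $A=-\Delta$ and
$$B(u,v)=\mathcal P_{\HH}(u\cdot\nabla v),\qquad \tilde B(u,v)=B(u,v)+B(v,u).$$
Then $|u|\le\|u\|\le|Au|$ and
\begin{equation}\label{orth}
\langle B(u,v),v\rangle=0,\qquad \langle B(u,u),Au\rangle=0.
\end{equation}

For $k\in\mathbb Z^2\setminus\{0\}$ let $e_k=\sqrt2\,|k|^{-1}k^\perp\cos(k\cdot x)$ if $k_1>0$ or $k_1=0<k_2$, and define $e_k$ with the sine otherwise. The noise is
$$QW^i_t=\sum_{k\in\cZ}q_ke_k\beta^{i,k}_t,\qquad \mathcal E:=\sum_{k\in\cZ}q_k^2|k|^2,$$
where the $\beta^{i,k}$ are independent Brownian motions. We fix $\nu>0$ and impose two conditions.

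\medskip\noindent\textbf{A1.} \emph{The set $\cZ\subset\mathbb Z^2\setminus\{0\}$ is finite and symmetric, generates the group $\mathbb Z^2$, and contains two vectors of different lengths. Moreover, $q_k=q_{-k}>0$ for $k\in\cZ$.}

\medskip\noindent\textbf{A2.} \emph{The map $\tilde K:\HH\times\HH\to\HH$ satisfies}
$$|\tilde K(u,v)-\tilde K(u',v')|\le|u-u'|+|v-v'|,\qquad \|\tilde K(u,v)\|\le1+\|u\|+\|v\|,$$
\emph{where the second bound is required for $u,v\in\VV$.}

\medskip
For $\bx=(x^1,\dots,x^N)\in\VV^N$, system \eqref{ips} has a unique solution $\bX$, whose components belong to $C([0,T];\VV)\cap L^2([0,T];\mathscr D(A))$ for every $T$. This follows from the usual pathwise theory (cf.~\cite{KS}). We denote its semigroup by $P^N_t$. A solution of \eqref{mv} is required to have the same regularity and a locally bounded second moment in $\VV$.

A bar denotes the average over the particles, so that $\ov b=N^{-1}\sum_jb_j$. On $\HH^k$ we use the metric $\sum_{i\le k}|x^i-y^i|$, and $\WW_1$ is the associated Wasserstein distance. For $\theta>0$ we define the convex weights
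$$\omega_{i,\theta}(\bx)=e^{\theta\|x^i\|^2}+\frac1N\sum_{j=1}^Ne^{\theta\|x^j\|^2}.$$

\subsection{Exponential mixing}

\begin{theorem}\label{th1}
Suppose that $\mathbf{A1}$-$\mathbf{A2}$ hold. There exist $\kappa_0,\gamma>0$, depending only on $\nu$ and $Q$, with the following property. For every $\theta>0$ there is $C>0$ such that, for all $\kappa\le\kappa_0$, $N\ge1$, $t\ge0$ and $\bx,\by\in\VV^N$,
\begin{equation}\label{mix}
\WW_1\big(P^N_t(\bx,\cdot),P^N_t(\by,\cdot)\big)\le Ce^{-\gamma t}\sum_{i=1}^N\big(\omega_{i,\theta}(\bx)+\omega_{i,\theta}(\by)\big)|x^i-y^i|.
\end{equation}
In particular, \eqref{ips} has a unique invariant measure $\pi^N$ on $\VV^N$.
\end{theorem}

\subsection{Propagation of chaos}

Let $\mathscr S^N_t=N^{-1}\sum_j\delta_{X^j_t}$. Let $\mu^{N,k}_t$ be the law of $(X^1_t,\dots,X^k_t)$, and let $\pi^{N,k}$ be the corresponding marginal of $\pi^N$.

\begin{theorem}\label{th2}
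Suppose that $\mathbf{A1}$-$\mathbf{A2}$ hold and $\kappa\le\kappa_0$. Let $\int e^{\theta_0\|x\|^2}\mu_0(dx)\le M$ for some $\theta_0,M>0$. Then \eqref{mv} has a unique solution with initial law $\mu_0$. The following statements hold for $1\le k\le N$, with $C=C(\nu,Q,\theta_0,M)$.
\begin{enumerate}[(i)]
\item If $\bX_0$ has law $\mu_0^{\otimes N}$ and $\phi$ is $1$-Lipschitz on $\HH$, then
\begin{equation}\label{poc}
\sup_{t\ge0}\WW_1(\mu^{N,k}_t,\mu_t^{\otimes k})\le\frac{Ck}{\sqrt N},\qquad
\sup_{t\ge0}\EE|\mathscr S^N_t(\phi)-\mu_t(\phi)|\le\frac C{\sqrt N}.
\end{equation}
\item Equation \eqref{mv} has a unique invariant measure $\mu_\infty\in\mathscr P_2(\VV)$, and
$$\WW_1(\mu_t,\mu_\infty)\le Ce^{-\gamma t},\qquad \WW_1(\pi^{N,k},\mu_\infty^{\otimes k})\le\frac{Ck}{\sqrt N}.$$
\item If $\bX_0$ has any symmetric law with $\EE e^{\theta_0\|X^1_0\|^2}\le M$, then
$$\WW_1(\mu^{N,k}_t,\mu_\infty^{\otimes k})\le Ck\big(e^{-\gamma t}+N^{-1/2}\big).$$
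\end{enumerate}
\end{theorem}

\begin{remark}
By the central limit theorem, the second rate in \eqref{poc} cannot be improved, even at $t=0$. In (iii) the initial particles may be arbitrarily correlated, so chaos is created as well as propagated.
\end{remark}

\subsection{Examples/Applications}

Condition $\mathbf{A1}$ holds for the four modes $\cZ=\{\pm(1,0),\pm(1,1)\}$, with arbitrary amplitudes. Condition $\mathbf{A2}$ holds in the following cases.

\subsubsection*{Example 1: Stokes drag force} Take $\tilde K(u,v)=\pm(v-u)$. These two signs include the example of \cite{HLL}.

\subsubsection*{Example 2: Nonlinear drag and alignment} Take $\tilde K(u,v)=\mathcal P_{\HH}[g\circ(v-u)]$, where $g:\mathbb R^2\to\mathbb R^2$ is $1$-Lipschitz, or take $\tilde K(u,v)=(1+|u-v|^2)^{-1/2}(v-u)$.

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sec3}

Subsection \ref{sub1} contains the estimates that are uniform in $N$, and Subsection \ref{sub2} concerns an isolated fluid. The two theorems are proved in Subsections \ref{sub3} and \ref{sub4}. Except in Lemma \ref{lem2}, we assume $\kappa\le\nu/8$ throughout this section.

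\subsection{A priori estimates}\label{sub1}

For $T,\varepsilon>0$ and a path $u$, set
$$E(u)=\sup_{t\le T}\|u_t\|^2+\int_0^T|Au_t|^2dt,\qquad G(u)=e^{\varepsilon E(u)},$$
$$\|u\|_*=\sup_{t\le T}|u_t|+\Big(\int_0^T\|u_t\|^2dt\Big)^{1/2}.$$

\begin{lemma}\label{lem1}
There is $C_0=C_0(\nu,Q)\ge1$ such that the solution starting from $\bx$ satisfies, with $a_i=\|x^i\|^2+\ov{\|x\|^2}$,
$$\|X^i_T\|^2\le e^{-\nu T/2}a_i+R,\qquad E(X^i)\le C_0(a_i+T)+R'.$$
Here $R,R'\ge0$ depend on $i$ and $T$, and $\EE e^{R/C_0}\le2$, $\EE e^{R'/C_0}\le2$. The same holds for a solution of \eqref{mv}, conditionally on $Y_0$, with $a=\|Y_0\|^2+\EE\|Y_0\|^2$.
\end{lemma}

\begin{proof}
Put $\Theta^i_t=2\int_0^t((X^i_s,Q\,dW^i_s))-\frac\nu2\int_0^t\|X^i_s\|^2ds$. It\^o's formula, \eqref{orth} and $\mathbf{A2}$ give
\begin{equation}\label{ito}
d\|X^i\|^2\le\big(-\nu|AX^i|^2+\kappa\ov{\|X\|^2}+C\big)dt+d\Theta^i.
\end{equation}
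For deterministic $g$ with values in $[0,1]$, the process $\exp(\frac{\nu}{4\mathcal E}\int_0^tg\,d\Theta^i)$ is a supermartingale. Hence $\sup_t\Theta^i_t$ and $\vartheta^i_t:=(\int_0^te^{-\nu(t-s)}d\Theta^i_s)^+$ are uniformly bounded in the Orlicz norm $\inf\{b>0:\EE e^{|\cdot|/b}\le2\}$. By the triangle inequality, so are their averages over $i$ and over time.

Averaging \eqref{ito} over $i$ yields
$$(\nu-\kappa)\int_0^T\ov{\|X_t\|^2}\,dt\le\ov{\|x\|^2}+CT+\ov{\sup_t\Theta_t}.$$
Inserting this in \eqref{ito} gives the bound on $E(X^i)$. Next, \eqref{ito} implies
\begin{equation}\label{voc}
\|X^i_t\|^2\le e^{-\nu t}\|x^i\|^2+C+\vartheta^i_t+\kappa\int_0^te^{-\nu(t-s)}\ov{\|X_s\|^2}\,ds.
\end{equation}
We average over $i$ and apply Gronwall's lemma to get
$$\ov{\|X_t\|^2}\le e^{-(\nu-\kappa)t}\ov{\|x\|^2}+C+\ov\vartheta_t+\kappa\int_0^te^{-(\nu-\kappa)(t-s)}\ov\vartheta_s\,ds.$$
Together with \eqref{voc} this gives the first bound. For \eqref{mv}, averages are replaced by expectations.
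\end{proof}

Differences of solutions, and solutions of linearized equations, satisfy equations of the form
\begin{equation}\label{lin}
\partial_t\rho+\nu A\rho+B(u',\rho)+B(\rho,u)=f+g,\qquad E(u),E(u')<\infty.
\end{equation}
We will use that $\|B(u,v)\|_{L^2([0,T];\VV^*)}\le C\|u\|_*\|v\|_*$, by Ladyzhenskaya's inequality.

\begin{lemma}\label{lem2}
The following hold with $C$ depending only on $\nu,T,\varepsilon$ and an upper bound for $\kappa$.
\begin{enumerate}[(i)]
\item If $\rho$ solves \eqref{lin} and $|f_t|\le\kappa|\rho_t|+\ell_t$, then
$$\|\rho\|_*\le CG(u)\Big(|\rho_0|+\int_0^T\ell_t\,dt+\|g\|_{L^2([0,T];\VV^*)}\Big).$$
\item For $1\le j\le N$, let $\rho^j$ solve \eqref{lin} with $u=u^j$, any $u'$, $g=0$ and $|f_t|\le\kappa|\rho^j_t|+\kappa\ov{|\rho_t|}+\ell^j_t$. Put $G_j=G(u^j)$ and $s_j=|\rho^j_0|+\int_0^T\ell^j_tdt$. Then
$$\|\rho^j\|_*\le CG_j\big(s_j+\kappa\,\ov G\;\ov{Gs}\big).$$
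\end{enumerate}
\end{lemma}

\begin{proof}
By the inequalities of Ladyzhenskaya and Young,
$$|\langle B(\rho,u),\rho\rangle|\le|\nabla u|_{L^4}|\rho|_{L^4}|\rho|\le\frac\nu4\|\rho\|^2+C(\|u\|\,|Au|)^{2/3}|\rho|^2.$$
Let $U(t,s)=\exp\int_s^t\big(\kappa+C(\|u_r\|\,|Au_r|)^{2/3}\big)dr$. H\"older's inequality gives
\begin{equation}\label{U}
\log U(t,s)\le\kappa(t-s)+CE(u)^{2/3}(t-s)^{2/3}.
\end{equation}
In particular $U\le CG(u)$. The energy estimate for $\rho_t/U(t,0)$ now proves (i). If $g=0$, it also gives
\begin{equation}\label{duh}
|\rho_t|\le U(t,0)|\rho_0|+\int_0^tU(t,s)\ell_s\,ds.
\end{equation}

For (ii), let $U_j$ be associated with $u^j$. Averaging \eqref{duh}, we obtain
\begin{equation}\label{volt}
\ov{|\rho_t|}\le C\,\ov{Gs}+\kappa\int_0^t\ov U(t,s)\,\ov{|\rho_s|}\,ds.
\end{equation}
Take indices $j_1,\dots,j_n$ and times $T\ge t_0>\dots>t_n\ge0$, and put $E_*=\max_lE(u^{j_l})$. Since $\sum_l(t_{l-1}-t_l)^{2/3}\le n^{1/3}T^{2/3}$, estimate \eqref{U} and Young's inequality give
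$$\sum_{l=1}^n\log U_{j_l}(t_{l-1},t_l)\le\kappa T+CE_*^{2/3}n^{1/3}\le\varepsilon E_*+Cn.$$
Thus $\prod_lU_{j_l}(t_{l-1},t_l)\le C^n\sum_lG_{j_l}$. Averaging over all the indices, we find
$$\prod_{l=1}^n\ov U(t_{l-1},t_l)\le nC^n\,\ov G.$$
Iterating \eqref{volt} therefore gives
$$\ov{|\rho_t|}\le C\,\ov{Gs}\Big(1+\ov G\sum_{n\ge1}\frac{n(C\kappa T)^n}{n!}\Big)\le C\,\ov G\;\ov{Gs}.$$
It remains to apply (i) to each $\rho^j$.
\end{proof}

\subsection{The isolated fluid}\label{sub2}

Let $Z=Z^x$ solve \eqref{ips} with $N=1$, $\kappa=0$ and $Z_0=x$, and let $S_t$ be its semigroup. We use the spectral gap theorem of Hairer and Mattingly \cite{HM08}, stated here for the velocity. Under $\mathbf{A1}$ there is $\eta_*>0$ such that, for each $\theta\in(0,\eta_*]$, there are $C,\gamma_*>0$ with
\begin{equation}\label{HM}
\|S_t\phi-\mu_*(\phi)\|_\theta\le Ce^{-\gamma_*t}\|\phi\|_\theta,\qquad \phi\in C^1(\VV).
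\end{equation}
Here $\mu_*$ is the invariant measure and $\|\phi\|_\theta=\sup_xe^{-\theta\|x\|^2}(|\phi(x)|+\|D\phi(x)\|_{\VV^*})$.

From now on we fix
$$\eta=\min\Big\{\frac1{8C_0},\frac{\eta_*}2\Big\},\qquad \cV(x)=e^{\eta\|x\|^2},\qquad \omega_i=\omega_{i,\eta}.$$
For $\delta\in(0,1/32]$ put $T_\delta=\frac2\nu\log\frac1\delta$, $\varepsilon=\delta\eta/C_0$ and $w_j=e^{\delta\eta a_j}$. Unless stated otherwise, $\delta=1/32$. By Lemma \ref{lem1}, for $T\ge T_\delta$,
\begin{equation}\label{mom}
\|\cV(X^j_T)\|_{L^8(\Omega)}\le2w_j,\qquad \|G(X^j)\|_{L^{64}(\Omega)}\le C_Tw_j.
\end{equation}
These bounds apply to $Z$ as well. Derivatives will be measured in $\HH$, that is, we write $|\nabla\phi(x)|=\sup\{D\phi(x)\xi:\xi\in\VV,\ |\xi|\le1\}$.

A \emph{control} is a finite sum $h=\sum_l\psi_lh_l$. Here $h_l\in L^2([0,T];\mathbb R^{\cZ})$ is deterministic, and $\psi_l$ is a smooth cylindrical function of $W$ that is bounded together with its derivatives. The Skorokhod integral $I(h)$ of a control has moments of all orders. Let $r=r[x,\xi,h]$ solve
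$$\partial_tr+\nu Ar+\tilde B(Z^x,r)=-Qh,\qquad r_0=\xi.$$
If $h=0$, the vorticity form of this equation gives
$$\frac12\frac d{dt}\|r\|^2+\nu|Ar|^2\le|r|_{L^4}|AZ|\,|\curl r|_{L^4}\le\nu|Ar|^2+C|AZ|^{4/3}\|r\|^2.$$
By Lemma \ref{lem2}(i) there is $s\le T$ with $\|r_s\|\le CG(Z)|\xi|$. Hence
\begin{equation}\label{smooth}
\|r_T[x,\xi,0]\|\le CG(Z)^2|\xi|.
\end{equation}

\begin{lemma}\label{lem3}
If $\phi\in C^1(\VV)$ and $|\nabla\phi|\le\cV$, then $|\nabla S_t\phi|\le Ce^{-\gamma_*t}\cV^{1/4}$ for $t\ge T_\delta$.
\end{lemma}

\begin{proof}
We have $\|\phi-\phi(0)\|_{2\eta}\le C$. Apply \eqref{HM} at time $t-T_\delta$, and then \eqref{smooth} and \eqref{mom} with $T=T_\delta$. This gives
$$|DS_t\phi(x)\xi|\le Ce^{-\gamma_*t}\,\EE\big[\cV(Z_{T_\delta})^2G(Z)^2\big]|\xi|\le Ce^{-\gamma_*t}e^{8\delta\eta\|x\|^2}|\xi|.\qedhere$$
\end{proof}

\begin{lemma}\label{lem4}
For $T\ge T_\delta$ and $R,\alpha>0$ there is a finite set $\mathcal H$ of controls with the following property. If $\|x\|\le R$ and $|\xi|\le1$, then $\EE|r_T[x,\xi,h]|^2<\alpha^2$ for some $h\in\mathcal H$.
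\end{lemma}

\begin{proof}
Fix $x$, and write $r_T[x,\xi,h]=J\xi-\mathcal Ah$. The random linear operator $\mathcal A$ has almost surely dense range in $\HH$, by \cite{MP} or Lemma \ref{lemA}. Suppose that $\zeta\in L^2(\Omega;\HH)$ is orthogonal to $\mathcal Ah$ for all controls $h$. Then almost surely $\langle\zeta,\mathcal Ah_0\rangle=0$ for all $h_0$ in a countable dense subset of $L^2([0,T];\mathbb R^\cZ)$, so $\zeta=0$. Thus a suitable $h$ exists for each pair $(x,\xi)$.

The set of pairs is compact and metrizable if $x$ carries the norm topology of $\HH$ and $\xi$ the weak topology. It therefore suffices to show that, for fixed $h$, the map $(x,\xi)\mapsto r_T\in L^2(\Omega;\HH)$ is continuous. Let $(x_n,\xi_n)\to(x,\xi)$. Lemma \ref{lem2}(i), used with $g=-\tilde B(Z^{x_n}-Z^x,r[x_n,\xi_n,h])$, gives
$$\|r[x_n,\xi_n,h]-r[x,\xi_n,h]\|_*\le CG(Z^x)^2G(Z^{x_n})|x_n-x|.$$
This tends to zero in $L^2(\Omega)$ by \eqref{mom}. Moreover, $J$ is compact by \eqref{smooth}, so $J(\xi_n-\xi)\to0$ in $L^2(\Omega;\HH)$ by dominated convergence.
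\end{proof}

\subsection{Proof of exponential mixing}\label{sub3}

We may assume that $\tilde K$ is smooth and involves only finitely many Fourier modes. Indeed, let $\pi_n$ be the projection onto the modes $|k|\le n$. Mollify $(1-\frac1n)\pi_n\tilde K(\pi_n\cdot,\pi_n\cdot)$ in each variable at scale $1/(2n)$ in $\VV$. The resulting kernels satisfy $\mathbf{A2}$ and converge pointwise to $\tilde K$. The solutions converge in $L^1(\Omega;\HH^N)$ by Lemma \ref{lem2}(ii), so \eqref{mix} passes to the limit.

For such a kernel, $\bX_T\in\VV^N$ is a $C^1$ function of the initial value and of the Brownian paths. Write $P_t=P^N_t$ and $G_j=G(X^j)$. For $F\in C^1(\VV^N)$ set
$$[F]=\max_i\sup_{\bx}\frac{|\nabla_iF(\bx)|}{\omega_i(\bx)}.$$

Fix $i$, a vector $\xi\in\VV$ with $|\xi|\le1$, and a control $h$ built from $W^i$. Let $\rho$ solve the linearization of \eqref{ips} along $\bX$, with initial value $\xi$ and force $-Qh$ in the $i$-th component, and zero data in the others. Lemma \ref{lem2}(ii) gives
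\begin{equation}\label{jac}
\|\rho^j\|_*\le CG_j\Big(\mathbf 1_{\{j=i\}}+\frac\kappa N\,\ov G\,G_i\Big)\Big(1+\int_0^T|Qh_t|dt\Big).
\end{equation}
Let $T\ge T_\delta$ and $[F]<\infty$. By \eqref{mom} and \eqref{jac}, the variable $F(\bX_T)$ and its derivatives are bounded in $L^2(\Omega)$, locally uniformly in $\bx$. We may therefore differentiate under the expectation and integrate by parts on Wiener space. This shows that $P_TF\in C^1(\VV^N)$ and
\begin{equation}\label{ibp}
D_iP_TF(\bx)\xi=\EE[DF(\bX_T)\rho_T]+\EE[F(\bX_T)I(h)].
\end{equation}

Take $h=0$ and any $\delta\in(0,1/32]$. Then \eqref{mom}, \eqref{jac} and H\"older's inequality give
\begin{align}
|\nabla_iP_TF(\bx)|&\le C[F]\,\EE\Big[\omega_i(\bX_T)G_i+\ov{\omega(\bX_T)G}\;\ov G\,G_i\Big]\notag\\
&\le C[F]\big(w_i^4+\ov{w^4}\big)\le C_{T,\delta}[F]\,\omega_{i,8\delta\eta}(\bx).\label{rough}
\end{align}
In the last step we used $w_j^4\le\omega_{j,8\delta\eta}(\bx)$, which follows from Jensen's inequality. In the same way, if $|\nabla_jF|\le1$ for all $j$, then
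\begin{equation}\label{rough2}
|\nabla_iP_tF(\bx)|\le C_{T,\delta}\,\omega_{i,8\delta\eta}(\bx),\qquad 0\le t\le T.
\end{equation}

The next lemma is the key step.

\begin{lemma}\label{lem5}
There exist $T,\kappa_0>0$, depending only on $\nu$ and $Q$, such that $[P_TF]\le\frac12[F]$ for all $\kappa\le\kappa_0$ and all $N$.
\end{lemma}

\begin{proof}
Let $[F]=1$ and $\delta=1/32$. We choose, in this order, a time $T\ge T_\delta$, a level $L$, a tolerance $\alpha$, and finally $\kappa_0$. The choice of $T$ is made in Step 4, and it will not involve the other parameters.

\smallskip
\textbf{Step 1: Large states.} By Jensen's inequality, $\omega_{i,\eta/4}\le2\omega_i^{1/4}$. Hence \eqref{rough} gives $|\nabla_iP_TF(\bx)|\le\frac12\omega_i(\bx)$ whenever $\omega_i(\bx)\ge L$, for some $L=L(T)$.

From now on let $\omega_i(\bx)\le L$. Then $w_i$ and $\ov{w^4}$ are bounded, and $\|x^i\|^2\le R^2:=\eta^{-1}\log L$. Let $Z$ be the isolated fluid starting from $x^i$ and driven by $W^i$. By Lemma \ref{lem4} we can choose $h\in\mathcal H$ such that $r=r[x^i,\xi,h]$ satisfies $\EE|r_T|^2<\alpha^2$. We use this $h$ in \eqref{ibp}.

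Below, $C_L$ depends only on $\nu,Q,T,L$, while $C$ may also depend on the finite set $\mathcal H$. All expectations are bounded using \eqref{mom} and H\"older's inequality.

\smallskip
\textbf{Step 2: The first term of \eqref{ibp}.} We have $|\tilde K(u,v)|\le1+|u|+|v|$ and $\sup_{t\le T}|X^j_t|\le CG_j$. So Lemma \ref{lem2}(i) gives
\begin{equation}\label{XZ}
\|X^i-Z\|_*\le C\kappa G_i(G_i+\ov G).
\end{equation}
The difference $\rho^i-r$ solves \eqref{lin} with $u=u'=X^i$, zero initial value,
$$|f|\le\kappa\big(|\rho^i|+\ov{|\rho|}\big),\qquad g=-\tilde B(X^i-Z,r).$$
Moreover $\|r\|_*\le CG(Z)$ and $G_i/N\le\ov G$. Therefore \eqref{jac} and \eqref{XZ} yield
$$\|\rho^i-r\|_*\le C\kappa\big(G_i+\ov G+G(Z)\big)^4.$$
By \eqref{jac} we also have
$$\sum_{j\ne i}\omega_j(\bX_T)|\rho^j_T|\le C\kappa\,\ov{\omega(\bX_T)G}\;\ov G\,G_i.$$
It follows that
\begin{equation}\label{first}
|\EE[DF(\bX_T)\rho_T]|\le\EE\big[\omega_i(\bX_T)|r_T|\big]+C\kappa\le C_L\alpha+C\kappa.
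\end{equation}

\smallskip
\textbf{Step 3: Resampling.} Let $\tilde\bX$ solve \eqref{ips} from $\bx$, with $W^i$ replaced by an independent copy and the other noises unchanged. Then $\tilde\bX$ has the law of $\bX$ and is independent of $W^i$. Apply Lemma \ref{lem2}(ii) to the differences $X^j-\tilde X^j$, $j\ne i$, completed by zero in the $i$-th place. The sources are $\ell^j=\frac\kappa N|X^i-\tilde X^i|$, so
\begin{equation}\label{res}
|X^j_T-\tilde X^j_T|\le\frac{C\kappa}N\,G_j\,\ov G^{\,2}\big(G_i+G(\tilde X^i)\big),\qquad j\ne i.
\end{equation}
Let $\bX'$ be $\tilde\bX_T$ with its $i$-th entry replaced by $Z_T$. Since the weights are convex,
$$|F(\bX_T)-F(\bX')|\le\sum_j\big(\omega_j(\bX_T)+\omega_j(\bX')\big)|X^j_T-X'^j|.$$
By \eqref{XZ} and \eqref{res}, the right-hand side has norm at most $C\kappa$ in $L^2(\Omega)$. Hence
\begin{equation}\label{second}
\big|\EE[F(\bX_T)I(h)]-\EE[F(\bX')I(h)]\big|\le C\kappa.
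\end{equation}

\smallskip
\textbf{Step 4: The spectral gap.} Write $F(\bX')=\phi(Z_T)$, where
$$\phi(y)=F(\tilde X^1_T,\dots,\tilde X^{i-1}_T,y,\tilde X^{i+1}_T,\dots,\tilde X^N_T).$$
The random function $\phi$ is independent of $W^i$. It satisfies $|\nabla\phi|\le\Xi\,\cV$ with $\Xi=2+\ov{\cV(\tilde X_T)}$. Formula \eqref{ibp} for the isolated fluid, applied conditionally on $\tilde\bX$, gives
$$\EE[F(\bX')I(h)]=\EE[DS_T\phi(x^i)\xi]-\EE[D\phi(Z_T)r_T].$$
The last term is bounded by $C_L\alpha$. By the first bound in \eqref{mom}, we have $\EE\,\Xi\le2+2\ov w\le10\,\omega_i(\bx)^{1/4}$. Lemma \ref{lem3} then shows that
\begin{equation}\label{third}
|\EE[F(\bX')I(h)]|\le C_1e^{-\gamma_*T}\omega_i(\bx)+C_L\alpha,
\end{equation}
where $C_1$ depends only on $\nu$ and $Q$.

Choose $T$ such that $C_1e^{-\gamma_*T}\le1/4$. Combining \eqref{ibp}, \eqref{first}, \eqref{second} and \eqref{third}, we obtain
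$$|D_iP_TF(\bx)\xi|\le\tfrac14\omega_i(\bx)+C_L\alpha+C\kappa.$$
Now choose $\alpha$ with $C_L\alpha\le1/4$. This fixes $\mathcal H$, and we then choose $\kappa_0\le\nu/8$ with $C\kappa_0\le1/4$. Since $\omega_i\ge2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $T$ be as in Lemma \ref{lem5}, and put $\gamma=T^{-1}\log2$. Given $\theta$, choose $\delta\le1/32$ with $8\delta\eta\le\theta$. Let $F$ be smooth and cylindrical, with $|\nabla_jF|\le1$ for all $j$.

For $t\ge T_\delta$, write $P_t=P_{T_\delta}P_{nT}P_s$ with $0\le s<T$. By \eqref{rough2} and Lemma \ref{lem5}, $[P_{nT}P_sF]\le C2^{-n}$. Then \eqref{rough} gives
$$|\nabla_iP_tF|\le Ce^{-\gamma t}\omega_{i,\theta}.$$
For $t\le T_\delta$ the same bound follows from \eqref{rough2}. We integrate it along the segment from $\bx$ to $\by$ and use the convexity of the weights. Every $1$-Lipschitz function on $\HH^N$ is a pointwise limit of such functions $F$, so Kantorovich duality yields \eqref{mix}.

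An invariant measure exists by Lemma \ref{lem1} and the Krylov-Bogoliubov argument. Letting $T\to\infty$ in the first bound of that lemma shows that every invariant measure satisfies $\int e^{\|x^i\|^2/C_0}d\pi^N\le2$. Uniqueness now follows from \eqref{mix} with small $\theta$.
\end{proof}

\subsection{Proof of propagation of chaos}\label{sub4}

\begin{proof}[Proof of Theorem \ref{th2}]
\textbf{Step 1: Well-posedness.} Let $Y^0\equiv Y_0$, and let $Y^{n+1}$ solve \eqref{mv} with $\mu_t$ replaced by $\mathscr L_{Y^n_t}$. The analogue of \eqref{ito} and the bound $\kappa\le\nu/8$ give $\sup_{n,t}\EE\|Y^n_t\|^2<\infty$. As in Lemma \ref{lem1}, it follows that $\sup_n\EE G(Y^n)<\infty$ for small $\varepsilon$. By \eqref{duh}, for $t\le T$,
$$\EE\sup_{s\le t}|Y^{n+1}_s-Y^n_s|\le C\,\EE[G(Y^n)]\int_0^t\EE|Y^n_s-Y^{n-1}_s|\,ds.$$
Thus the iteration converges to a solution, and the same inequality proves uniqueness. By Lemma \ref{lem1}, with $\theta_1=\min\{\theta_0,1/C_0\}$,
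\begin{equation}\label{gauss}
\sup_{t\ge0}\int e^{\theta_1\|x\|^2}\mu_t(dx)\le C.
\end{equation}

\smallskip
\textbf{Step 2: Local error.} Let $\bY=(Y^1,\dots,Y^N)$ consist of independent solutions of \eqref{mv} driven by $W^1,\dots,W^N$. For $s<s'\le s+1$, let $\bX'$ solve \eqref{ips} on $[s,s']$ with $\bX'_s=\bY_s$. Lemma \ref{lem2}(ii) applies to $\rho^j=X'^j-Y^j$, with $u^j=Y^j$ and
$$\ell^j_t=\kappa\Big|\frac1N\sum_{l=1}^N\tilde K(Y^j_t,Y^l_t)-\int\tilde K(Y^j_t,y)\mu_t(dy)\Big|.$$
Conditionally on $Y^j$, the terms with $l\ne j$ are independent and have the correct mean. Hence $\EE(\ell^j_t)^2\le C/N$.

Choose $\theta$ and $\varepsilon$ small in terms of $\theta_1$ and $C_0$. By Lemma \ref{lem1} and \eqref{gauss}, the variables $G_j$, $\omega_{j,\theta}(\bX'_{s'})$ and $\omega_{j,\theta}(\bY_{s'})$ are then bounded in $L^8(\Omega)$, uniformly in $s$. H\"older's inequality gives
\begin{equation}\label{local}
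\EE\Big[\big(\omega_{j,\theta}(\bX'_{s'})+\omega_{j,\theta}(\bY_{s'})\big)|X'^j_{s'}-Y^j_{s'}|\Big]\le\frac C{\sqrt N}.
\end{equation}

\smallskip
\textbf{Step 3: Proof of (i).} Let $F$ be $1$-Lipschitz on $\HH^N$, and put $s_n=n\wedge t$. By \eqref{mix} and \eqref{local},
\begin{align*}
|\EE F(\bX_t)-\EE F(\bY_t)|&\le\sum_{0\le n<t}\big|\EE P_{t-s_n}F(\bY_{s_n})-\EE P_{t-s_{n+1}}F(\bY_{s_{n+1}})\big|\\
&\le C\sqrt N\sum_{0\le n<t}e^{-\gamma(t-s_{n+1})}.
\end{align*}
Therefore
\begin{equation}\label{global}
\WW_1(\mu^{N,N}_t,\mu_t^{\otimes N})\le C\sqrt N.
\end{equation}
Both laws are symmetric, so there is a symmetric optimal coupling. Its restriction to $k$ coordinates gives the first bound in \eqref{poc}. For the second, apply \eqref{global} to $F(\bx)=|\sum_i\phi(x^i)-N\mu_t(\phi)|$, and note that $\EE F(\bY_t)\le C\sqrt N$.

\smallskip
\textbf{Step 4: Proof of (ii) and (iii).} Let $\mu'_0$ satisfy the same moment condition as $\mu_0$. Apply \eqref{mix} to independent copies of an optimal coupling of $\mu_0$ and $\mu_0'$, and use \eqref{global} for both solutions. Dividing by $N$ and letting $N\to\infty$, we find
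\begin{equation}\label{contr}
\WW_1(\mu_t,\mu'_t)\le Ce^{-\gamma t}\WW_2(\mu_0,\mu'_0),
\end{equation}
where $\WW_2$ is the quadratic Wasserstein distance on $\HH$. In view of \eqref{gauss}, we may take $\mu_0'=\mu_s$. Thus $\mu_t$ converges in $\WW_1$, at rate $e^{-\gamma t}$, to a measure $\mu_\infty$ that also satisfies \eqref{gauss}. The convergence holds in $\WW_2$ as well, so $\mu_\infty$ is invariant by \eqref{contr}.

By Lemma \ref{lem1}, every invariant measure in $\mathscr P_2(\VV)$ satisfies $\int e^{\|x\|^2/C_0}d\mu\le2$. Hence \eqref{contr} gives uniqueness.

Finally, compare a solution of \eqref{ips} with the one starting from $\mu_\infty^{\otimes N}$. Estimates \eqref{mix} and \eqref{global} give (iii). Applying (iii) to the symmetric measure $\pi^N$ and letting $t\to\infty$ completes the proof of (ii).
\end{proof}

\section{Phase transition}\label{sec4}

\subsection{Main results}

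In this section $\tilde K(u,v)=v-u$ and $\kappa=c>0$. The limit equation becomes
\begin{equation}\label{frozen}
dY_t=\big[-\nu AY_t-B(Y_t,Y_t)-c(Y_t-m)\big]dt+Q\,dW_t,
\end{equation}
with $m=\EE Y_t$. When $m\in\VV$ is prescribed, we call \eqref{frozen} the \emph{frozen equation}.

Fix a finite set $\cZ\ni(2,0)$ that is invariant under the reflections in both coordinate axes. We call $Q$ \emph{symmetric} if the amplitudes $q_k\ge0$ are invariant under these reflections. The law of such a noise is also invariant under translations. Let $Q_\sigma$ be the noise with $q_{\pm(2,0)}=\sigma$ and all other amplitudes equal to zero.

\begin{theorem}\label{th3}
Let $\lambda\ge3\sqrt\nu$ and $r>0$. There is $c_*>0$ such that, for every $c_1\ge c_*$, the following statements hold for all $(c,Q)$ in a neighbourhood of $(c_1,Q_{\lambda c_1})$ with $Q$ symmetric.
\begin{enumerate}[(i)]
\item Equation \eqref{mv} has an invariant measure $\mu\in\mathscr P_2(\VV)$ whose mean is a shear flow $m=(f(x_2),0)$ with $\|m\|\ge r$. The translates of $\mu$ form a continuum of invariant measures.
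\item Suppose in addition that $\mathbf{A1}$ holds. Then for each $N$ system \eqref{ips} has a unique invariant measure, and its mean is zero. If $\bX_0$ has law $\mu^{\otimes N}$, then
$$\lim_{N\to\infty}\WW_1(\mu^{N,1}_t,\mu)=0\ \text{ for all }t,\qquad \limsup_{t\to\infty}\WW_1(\mu^{N,1}_t,\mu)\ge|m|>0\ \text{ for all }N.$$
\end{enumerate}
\end{theorem}

Take $\cZ=\{\pm(2,0),\pm(1,0),\pm(0,1)\}$, with small positive amplitudes on the last four modes. Then $\mathbf{A1}$ holds, and Theorems \ref{th2} and \ref{th3} apply to the same noise.

\begin{corollary}
For every $\nu>0$ there is a spatially homogeneous noise on six Fourier modes with the following property. For small $c$, the McKean-Vlasov equation has a unique invariant measure in $\mathscr P_2(\VV)$ and propagation of chaos is uniform in time. For $c$ in a nonempty open interval, both conclusions fail.
\end{corollary}

\subsection{Response of the mean flow}

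Let $\VV_s$ be the closed span in $\VV$ of $e_{(0,n)}$, $n=1,3,5,\dots$. It consists of the fields that are invariant under horizontal translations and under the two isometries
$$(x_1,x_2)\mapsto(x_1,-x_2),\qquad(x_1,x_2)\mapsto(-x_1,x_2+\pi).$$
Set $\Lambda=I-4A^{-1}$. On $\VV_s$ this operator is invertible. It has exactly one negative eigenvalue, which is simple, with eigenvector $e:=e_{(0,1)}$.

\begin{lemma}\label{lem6}
Let $\lambda\ge3\sqrt\nu$ and $r>0$. There is $c_*$ such that the following holds for $c\ge c_*$ and $Q=Q_{\lambda c}$. Let $m\in\VV_s$ with $\|m\|=r$. Let $\mu$ be an invariant measure of the frozen equation with $\int|Ax|^2\mu(dx)<\infty$, and let $\cM$ be its mean. Then
$$D:=c\,((m-\cM,\Lambda m))>0.$$
\end{lemma}

\begin{proof}
Suppose that $D\le0$. All constants below depend only on $\nu,\lambda,r$, and $o(1)$ refers to $c\to\infty$.

Let $(Y_t)_{t\in\mathbb R}$ be a stationary solution with law $\mu$. Define
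$$O_t=\int_{-\infty}^te^{-(c+4\nu)(t-s)}Q\,dW_s,\qquad v=Y-O,\qquad z=v-m.$$
The Gaussian process $O$ takes values in the span of $e_{\pm(2,0)}$. Hence $AO=4O$, $B(O,O)=0$ and $\EE|O|^2=\lambda^2c(1+o(1))$. The pair $(v,O)$ is stationary, $\EE z=\cM-m$, and
\begin{align}
\partial_tz=\partial_tv&=-cz-\nu Av-B(Y,Y)\notag\\
&=-cz-\nu Av-\tilde B(O,m)-\tilde B(O,z)-B(v,v).\label{z}
\end{align}

\smallskip
\textbf{Step 1: An exact identity.} Since $(A-4)v=(A-4)Y$, relations \eqref{orth} give
\begin{equation}\label{arnold}
\langle B(Y,Y),(A-4)v\rangle=0.
\end{equation}
We test \eqref{z} with $(A-4)v$ and take expectations. By stationarity,
$$D=c\,\EE((z,\Lambda z))+\nu\,\EE\langle Av,(A-4)v\rangle.$$
Let $\Pi$ be the projection onto the modes $|k|\le2$. The remaining modes have $|k|^2\ge5$. With $\Pi^\perp=I-\Pi$, we therefore get
\begin{equation}\label{D}
D\ge\frac c5\EE\|\Pi^\perp z\|^2-3c\,\EE\|\Pi z\|^2+\nu\,\EE\|\Pi^\perp v\|^2-3\nu\,\EE\|\Pi v\|^2.
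\end{equation}

\smallskip
\textbf{Step 2: A moment bound.} By \eqref{arnold} and \eqref{orth},
$$|\langle B(Y,Y),Av\rangle|=4|\langle B(v,O),v\rangle|\le C|O|\,|v|^2.$$
Hence $\frac d{dt}\|v\|\le(C|O|-c)\|v\|+cr$. The functional $\int_{-s}^0|O_t|dt$ has mean at most $C\sqrt c\,s$. It is $\lambda\sqrt s$-Lipschitz along the Cameron-Martin space. Gaussian concentration thus gives, for large $c$,
$$\Big\|\exp\Big(C\int_{-s}^0|O_t|dt\Big)\Big\|_{L^4(\Omega)}\le e^{cs/2},\qquad s\ge0.$$
Integrating the differential inequality from $-\infty$ and using stationarity, we conclude that
\begin{equation}\label{v4}
(\EE\|v\|^4)^{1/4}\le cr\int_0^\infty e^{-cs/2}ds=2r.
\end{equation}

\smallskip
\textbf{Step 3: The fluctuation is small.} Since $AO=4O$, a computation with stream functions gives
\begin{equation}\label{curl}
\curl\tilde B(O,m)=O\cdot\nabla\curl\Lambda m.
\end{equation}
This field contains only the frequencies $(\pm2,\pm n)$ with $n\ge1$, so $\Pi\tilde B(O,m)=0$. By \eqref{z},
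$$\|\partial_t\Pi z+c\,\Pi z\|\le C\big(\|v\|+\|v\|^2+|O|\,\|z\|\big).$$
Put $\zeta=(\EE\|z\|^2)^{1/2}$. H\"older's inequality and \eqref{v4} give
$$\EE\big[|O|^2\|z\|^2\big]\le(\EE|O|^8)^{1/4}(\EE\|z\|^4)^{1/4}\zeta\le Cc\,\zeta.$$
By stationarity, it follows that $\EE\|\Pi z\|^2\le C(c^{-2}+c^{-1}\zeta)$. Inserting this in \eqref{D} and using $D\le0$, we get $c\,\zeta^2\le C(1+\zeta)$. Consequently,
\begin{equation}\label{small}
\zeta\le Cc^{-1/2},\qquad c\,\EE\|\Pi z\|^2=o(1).
\end{equation}

\smallskip
\textbf{Step 4: The fluctuation is not too small.} Write $m=m_1e+m'$ with $m'=\Pi^\perp m$, and let $\chi=\tilde B(O,e)$. By \eqref{curl}, $\chi$ is supported on the frequencies $(\pm2,\pm1)$, and
$$\|\chi\|^2=9|O|^2,\qquad((\tilde B(O,m),\chi))=m_1\|\chi\|^2.$$
The drift of $\chi$ is $-(c+4\nu)\chi$, and $z$ has no martingale part. Since $\EE((z,\chi))$ is constant in time, \eqref{z} yields
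$$\big|(2c+4\nu)\EE((z,\chi))+m_1\EE\|\chi\|^2\big|\le C\,\EE\big[|O|(\|v\|+\|v\|^2)+|O|^2\|z\|\big]\le C\sqrt c.$$
Thus $\EE((z,\chi))=-\frac92\lambda^2m_1+o(1)$. As $\Pi\chi=0$, the Cauchy-Schwarz inequality gives
$$c\,\EE\|\Pi^\perp z\|^2\ge\frac{c\,|\EE((z,\chi))|^2}{\EE\|\chi\|^2}=\frac94\lambda^2m_1^2+o(1).$$
Together with \eqref{D}, \eqref{small} and $\lambda^2\ge9\nu$, this shows that
$$D\ge\Big(\frac9{20}\lambda^2-3\nu\Big)m_1^2+\nu\|m'\|^2-o(1)\ge\nu r^2-o(1).$$
For large $c$ this contradicts $D\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

\textbf{Step 1: A compact map.} Let $Q$ be symmetric. For $m\in\VV_s$, let $Y^m$ solve the frozen equation with $Y^m_0=0$. For $\epsilon>0$ set
$$\mu^m_\epsilon=\epsilon\int_0^\infty e^{-\epsilon t}\mathscr L_{Y^m_t}\,dt,\qquad\cM_\epsilon(m)=\int x\,\mu^m_\epsilon(dx).$$
The law of $Y^m$ is invariant under the isometries that define $\VV_s$, so $\cM_\epsilon(m)\in\VV_s$. It\^o's formula gives
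\begin{equation}\label{bal}
\int\big(2\nu|Ax|^2+2c\|x\|^2\big)\mu^m_\epsilon(dx)\le2c\,((m,\cM_\epsilon(m)))+\mathcal E.
\end{equation}
Hence $\cM_\epsilon$ maps bounded sets of $\VV_s$ into bounded sets of $\mathscr D(A)$, uniformly in $\epsilon$. It is continuous, because $Y^m_t$ depends continuously on $m$ and has bounded second moments in $\VV$.

We also need a closure property. Suppose that $\epsilon_n\to0$ and $(m_n,c_n,Q_n)\to(m,c,Q)$. By \eqref{bal} the corresponding measures $\mu_n$ are tight in $\VV$. Along a subsequence they converge, together with their means. Evolving $\mu_n$ for a time $t$ changes it by at most $2\epsilon_nt$ in total variation. Since solutions depend continuously on the initial value and on $(m,c,Q)$, the limit is invariant for the frozen equation with data $(m,c,Q)$. By Fatou's lemma it has a finite second moment in $\mathscr D(A)$.

\smallskip
\textbf{Step 2: Proof of (i).} We compute the Leray-Schauder degree (cf.~\cite{De}) of $I-\cM_\epsilon$ on two balls of $\VV_s$. If $m=s\cM_\epsilon(m)$ with $s\in[0,1]$, then \eqref{bal} and Jensen's inequality give $\|m\|^2\le\mathcal E/(2\nu)$. So the degree equals $1$ on a large ball, whose radius does not depend on $\epsilon$.

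Let $c_1\ge c_*$, with $c_*$ from Lemma \ref{lem6}. We claim that, if $\epsilon$ is small and $(c,Q)$ is close to $(c_1,Q_{\lambda c_1})$, the equation
\begin{equation}\label{hom}
m=(1-s)\cM_\epsilon(m)+4sA^{-1}m,\qquad s\in[0,1],
\end{equation}
has no solution with $\|m\|=r$. Otherwise there are solutions $(m_n,s_n)$ with $\epsilon_n\to0$ and $(c_n,Q_n)\to(c_1,Q_{\lambda c_1})$. By \eqref{hom} they form a relatively compact set. Passing to the limit by Step 1, we find $m$ with $\|m\|=r$ and an invariant measure with mean $\cM$ such that
$$(1-s)(m-\cM)+s\Lambda m=0.$$
Taking the inner product with $\Lambda m$ in $\VV$ contradicts Lemma \ref{lem6}. This proves the claim.

The degree on the ball of radius $r$ therefore equals that of $\Lambda$, which is $-1$. By additivity of the degree, $\cM_\epsilon$ has a fixed point $m_\epsilon$ with $\|m_\epsilon\|>r$. These fixed points are bounded in $\mathscr D(A)$. Letting $\epsilon\to0$ and using Step 1 again, we obtain $m\in\VV_s$ with $\|m\|\ge r$, and an invariant measure $\mu$ of the frozen equation whose mean is $m$. Hence $\mu$ is invariant for \eqref{mv}. So are its translates, and their means form a continuum because $m$ is not constant.

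\smallskip
\textbf{Step 3: Proof of (ii).} By Lemma \ref{lemB}, system \eqref{ips} has a unique invariant measure $\pi^N$. It is translation invariant by uniqueness, so its mean is zero. The time averages of the law of $\bX_t$ are tight in $\VV^N$ and have bounded second moments. They therefore converge to $\pi^N$, and $T^{-1}\int_0^T\EE X^1_t\,dt\to0$. Since $\WW_1(\mu^{N,1}_t,\mu)\ge|\EE X^1_t-m|$, the statement on $t\to\infty$ follows.

For the statement on $N\to\infty$, note that the drift $-c(Y-m)$ contributes at most $c\|m\|^2/2$ to It\^o's formula for $\|Y\|^2$. The proof of Lemma \ref{lem1} then shows that the stationary solution satisfies $G(Y)\in L^8(\Omega)$ for small $\varepsilon$. We apply Lemma \ref{lem2}(ii) on $[0,t]$, as in Step 2 of the proof of Theorem \ref{th2}. This gives $\EE|X^1_t-Y^1_t|\le C_tN^{-1/2}$ and completes the proof. \qed

\section{Appendix}

In this section we consider \eqref{ips} with $\tilde K(u,v)=v-u$, any $\kappa=c\ge0$ and fixed $N\ge1$. We assume $\mathbf{A1}$, and constants may depend on $N$. The first lemma is due to Mattingly and Pardoux \cite{MP} when $N=1$, and the proof follows theirs.

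\begin{lemma}\label{lemA}
Let $\bx\in\VV^N$ and $T>0$. For $h\in L^2([0,T];\mathbb R^\cZ)^N$, let $\rho$ solve the linearization of \eqref{ips} along $\bX$, with zero initial value and forces $Qh^i$. Then almost surely the map $h\mapsto\rho_T$ has dense range in $\HH^N$.
\end{lemma}

\begin{proof}
We work on the event of full probability on which the Brownian motions have their usual quadratic covariations, along dyadic partitions, on all dyadic intervals. Let $\varphi_T$ be orthogonal to the range, and let $\varphi$ solve the backward adjoint equation. Then $\langle\varphi^i_t,e_k\rangle=0$ for all $i$, $t$ and $k\in\cZ$.

Suppose that, for some $l$, we have $\langle\varphi^i_t,e_l\rangle=0$ for all $i$ and $t$. The adjoint equation reads
$$\frac d{dt}\langle\varphi^i,e_l\rangle=(\nu|l|^2+c)\langle\varphi^i,e_l\rangle-\frac cN\sum_j\langle\varphi^j,e_l\rangle+\langle\varphi^i,\tilde B(X^i,e_l)\rangle.$$
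Its last term therefore vanishes, that is,
$$0=\langle\varphi^i_t,\tilde B(X^i_t-QW^i_t,e_l)\rangle+\sum_{k\in\cZ}q_k\langle\varphi^i_t,\tilde B(e_k,e_l)\rangle\,\beta^{i,k}_t.$$
By parabolic regularity, all inner products here are locally Lipschitz in $t\in(0,T)$. Taking the quadratic variation gives $\langle\varphi^i_t,\tilde B(e_k,e_l)\rangle=0$ for all $k\in\cZ$.

If $k$ and $l$ are not parallel and $|k|\ne|l|$, the four fields $\tilde B(e_{\pm k},e_{\pm l})$ span the modes $\pm(k+l)$ and $\pm(k-l)$. Under $\mathbf{A1}$, iterating this operation from $\cZ$ reaches every nonzero frequency \cite[Section 4]{HM06}. Hence $\varphi=0$ on $(0,T)$, and $\varphi_T=0$ by continuity.
\end{proof}

\begin{lemma}\label{lemB}
System \eqref{ips} has exactly one invariant measure on $\VV^N$.
\end{lemma}

\begin{proof}
We give $\HH^N$ and $\VV^N$ their Hilbert norms. The drag is a nonpositive operator in both spaces. Thus Lemma \ref{lem1}, Lemma \ref{lem2}(i) and \eqref{smooth} hold for $\bX$ as for a single isolated fluid, with the same proofs. In particular, an invariant measure exists. In view of Lemma \ref{lemA}, the proof of Lemma \ref{lem4} also applies to $\bX$.

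Put $\cV(\bx)=\exp(\eta\sum_i\|x^i\|^2)$ for small $\eta$, and let $[F]=\sup|\nabla F|/\cV$. Take $T=T_{1/32}$. As in Step 1 of Lemma \ref{lem5}, there is $L$ such that $|\nabla P^N_TF|\le\frac12[F]\cV$ on $\{\cV\ge L\}$. On the complement, integration by parts as in \eqref{ibp} gives
$$|\nabla P^N_TF|\le C_L\alpha[F]+\sup|F|\,\max_{h\in\mathcal H}\EE|I(h)|.$$
Choosing $\alpha$ small, we get $[P^N_TF]\le\frac12[F]+C\sup|F|$. Hence $\sup_n[P^N_{nT}F]<\infty$ for every $F\in C^1_b(\HH^N)$.

Without noise, every solution tends to zero in $\VV^N$. Solutions depend continuously on the Brownian paths, so every ball around the origin is reached from every point, with positive probability, at some time $nT$. Every $P^N_T$-invariant measure therefore charges all such balls.

Let $\pi$ and $\pi'$ be ergodic for $P^N_T$. By the ergodic theorem there are points $\bx,\by$, arbitrarily close to the origin, at which the Ces\`aro averages of $P^N_{nT}F$ converge to $\pi(F)$ and $\pi'(F)$ respectively. Then $|\pi(F)-\pi'(F)|\le C|\bx-\by|$, and so $\pi=\pi'$. Uniqueness follows from the ergodic decomposition.
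\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J. Bedrossian, S. Punshon-Smith, Chaos in stochastic 2d Galerkin-Navier-Stokes, \emph{Comm. Math. Phys.} 405 (2024).

\bibitem{CL} H. Chen, Z. Liu, Weak averaging principle and weak pullback attractors for McKean-Vlasov stochastic Navier-Stokes equations, arXiv:2609.18185.

\bibitem{Da} D.A. Dawson, Critical dynamics and fluctuations for a mean-field model of cooperative behavior, \emph{J. Stat. Phys.} 31 (1983), 29--85.

\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{DT} F. Delarue, A. Tse, Uniform in time weak propagation of chaos on the torus, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 61 (2025).

\bibitem{DEGZ} A. Durmus, A. Eberle, A. Guillin, R. Zimmer, An elementary approach to uniform in time propagation of chaos, \emph{Proc. Amer. Math. Soc.} 148 (2020), 5387--5398.

\bibitem{Eb} A. Eberle, Reflection couplings and contraction rates for diffusions, \emph{Probab. Theory Related Fields} 166 (2016), 851--886.

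\bibitem{FI} B.F. Farrell, P.J. Ioannou, Structure and spacing of jets in barotropic turbulence, \emph{J. Atmos. Sci.} 64 (2007), 3652--3665.

\bibitem{GLM} A. Guillin, P. Le Bris, P. Monmarch\'e, Uniform in time propagation of chaos for the 2D vortex model and other singular stochastic systems, \emph{J. Eur. Math. Soc.} 27 (2025).

\bibitem{HM06} M. Hairer, J.C. Mattingly, Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006), 993--1032.

\bibitem{HM08} M. Hairer, J.C. Mattingly, Spectral gaps in Wasserstein distances and the 2D stochastic Navier-Stokes equations, \emph{Ann. Probab.} 36 (2008), 2050--2091.

\bibitem{HLL} W. Hong, S. Li, W. Liu, McKean-Vlasov stochastic partial differential equations: existence, uniqueness and propagation of chaos, arXiv:2306.15508.

\bibitem{HLL2} W. Hong, S. Li, W. Liu, Mean field stochastic partial differential equations with nonlinear kernels, arXiv:2508.12547.

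\bibitem{HLY} W. Hong, W. Liu, L. Yang, Mean-field stochastic PDEs: well-posedness and quantitative dimension-free propagation of chaos, arXiv:2607.17195.

\bibitem{Kr} R.H. Kraichnan, Eddy viscosity in two and three dimensions, \emph{J. Atmos. Sci.} 33 (1976), 1521--1536.

\bibitem{KNS} S. Kuksin, V. Nersesyan, A. Shirikyan, Exponential mixing for a class of dissipative PDEs with bounded degenerate noise, \emph{Geom. Funct. Anal.} 30 (2020), 126--187.

\bibitem{KS} S. Kuksin, A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem{LL} D. Lacker, L. Le Flem, Sharp uniform-in-time propagation of chaos, \emph{Probab. Theory Related Fields} 187 (2023), 443--480.

\bibitem{Mal} F. Malrieu, Logarithmic Sobolev inequalities for some nonlinear PDE's, \emph{Stochastic Process. Appl.} 95 (2001), 109--132.

\bibitem{Mar} C. Marchioro, An example of absence of turbulence for any Reynolds number, \emph{Comm. Math. Phys.} 105 (1986), 99--106.

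\bibitem{MP} J.C. Mattingly, \'E. Pardoux, Malliavin calculus for the stochastic 2D Navier-Stokes equation, \emph{Comm. Pure Appl. Math.} 59 (2006), 1742--1790.

\bibitem{MS} L.D. Meshalkin, Ya.G. Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, \emph{J. Appl. Math. Mech.} 25 (1961), 1700--1705.

\bibitem{Sch} K. Schuh, Global contractivity for Langevin dynamics with distribution-dependent forces and uniform in time propagation of chaos, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).

\bibitem{SSZZ} H. Shen, S. Smith, R. Zhu, X. Zhu, Large $N$ limit of the $O(N)$ linear sigma model via stochastic quantization, \emph{Ann. Probab.} 50 (2022), 131--202.

\bibitem{SY} K. Srinivasan, W.R. Young, Zonostrophic instability, \emph{J. Atmos. Sci.} 69 (2012), 1633--1656.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, in: \emph{Lecture Notes in Math.} 1464, Springer, 1991, 165--251.

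\end{thebibliography}

\end{document}
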